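\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\id}{{\sf id}}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Homeomorphic extension beyond Gromov hyperbolicity]{Homeomorphic extension of biholomorphisms between convex domains in $\mathbb C^d$ beyond Gromov hyperbolicity}
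\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{boundary extension; convex domains; Kobayashi distance}

\begin{document}

\begin{abstract}
We prove that a biholomorphism between two bounded convex domains in $\C^d$ extends to a homeomorphism of the closures whenever the Kobayashi distance of each domain grows at the slowest possible rate. No Gromov hyperbolicity, visibility, strict convexity or smoothness is required. In particular, the result holds for all convex domains with Dini-smooth boundary. We also show that extension fails for general convex domains: for $d\geq 3$ there are two biholomorphic bounded convex domains, one with $C^\infty$ boundary, between which no biholomorphism extends continuously in either direction.
\end{abstract}

\maketitle

\section{Introduction and results}

A conformal map between bounded convex domains of the plane is a homeomorphism of the closures, by Carath\'eodory's theorem. This paper is about the corresponding problem in several variables.

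\begin{question}\label{q:main}
Does every biholomorphism $F:D\to\Omega$ between bounded convex domains in $\C^d$ extend to a homeomorphism $\overline D\to\overline\Omega$?
\end{question}

Positive answers have come from two directions. If both boundaries are $C^\infty$, then $F$ extends smoothly, as in Fefferman's theorem \cite{Fe}. This follows from the regularity of the Bergman projection, by Boas and Straube \cite{BS} and Bell and Ligocka \cite{BL}.

For rough boundaries the main tool has been the large scale geometry of the Kobayashi distance $K_D$. Building on the approach of Balogh and Bonk \cite{BB}, Bracci, Gaussier and Zimmer \cite{BGZ} answered Question~\ref{q:main} positively when $(D,K_D)$ is Gromov hyperbolic; for the ball see \cite{BG1}. Zimmer \cite{Z2} obtained continuous extension when both boundaries are $C^{1,\alpha}$ and $\Omega$ is $\C$-strictly convex, and Maitra \cite{Ma} weakened the regularity to a Dini condition. Behind these results is the visibility property of Kobayashi geodesics \cite{BZ,BNT}. It was recently established for all bounded strictly convex domains by Nikolov and Sarkar \cite{NS}, and for all bounded $\C$-strictly convex domains by Nikolov \cite{Ni}.

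These metric arguments need some form of negative curvature, which convex domains may lack. Visibility fails when the boundary contains an analytic disc, and it can fail for smooth convex domains with no such discs \cite{BNT,BO}. We replace it by a condition on the growth of the distance.

Let $\delta_D(z)$ be the Euclidean distance from $z$ to $\partial D$, and fix $o\in D$. Every bounded convex domain satisfies $K_D(o,z)\geq\frac12\log(1/\delta_D(z))-C$. The reverse inequality is the $\frac12$-log-growth of \cite{BNT}.

\begin{definition}
A bounded convex domain $D\subset\C^d$ has \emph{minimal growth} if there are $o\in D$ and $C>0$ such that
\[
K_D(o,z)\leq\frac12\log\frac1{\delta_D(z)}+C\qquad\text{for all }z\in D.
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $D,\Omega\subset\C^d$ be bounded convex domains with minimal growth. Then every biholomorphism $F:D\to\Omega$ extends to a homeomorphism $\overline F:\overline D\to\overline\Omega$.
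\end{theorem}

Minimal growth holds for large classes of domains, smooth or not.

\begin{corollary}\label{cor:classes}
Suppose that each of the bounded convex domains $D,\Omega\subset\C^d$ is of one of the following kinds, or is a finite product of such domains:
\begin{enumerate}
\item a convex domain with Dini-smooth boundary, for instance of class $C^{1,\alpha}$ with $\alpha>0$;
\item a sum $E+B$, where $E$ is any nonempty compact convex set and $B$ is the open unit ball of any complex norm.
\end{enumerate}
Then every biholomorphism $D\to\Omega$ extends to a homeomorphism $\overline D\to\overline\Omega$.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item The boundaries may contain analytic discs, segments, and any set of points of infinite type. To our knowledge Corollary~\ref{cor:classes} is new even for $C^2$ boundaries.
\item Theorem~\ref{thm:main} is false for quasi-isometric homeomorphisms, already on the bidisc; see the examples in \cite{BGZ}. So it cannot be proved by coarse geometry alone.
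\item Gromov hyperbolic convex domains need not have minimal growth, as a square in $\C$ shows. Thus Theorem~\ref{thm:main} does not contain the extension theorem of \cite{BGZ}.
\end{enumerate}
\end{remark}

\subsection{Failure of extension for general convex domains}
When $D$ is a smoothly bounded convex domain of finite type, \cite{Z1} and \cite{BGZ} give homeomorphic extension for \emph{every} bounded convex target. One might expect the finite type assumption to be unnecessary. Our second theorem shows that it cannot simply be dropped, and that Question~\ref{q:main} has a negative answer.

\begin{theorem}\label{thm:counter}
For every $d\geq3$ there are biholomorphic bounded convex domains $D,\Omega\subset\C^d$ such that:
\begin{enumerate}
\item $\partial D$ is of class $C^\infty$;
\item no biholomorphism $D\to\Omega$ extends continuously to $\overline D$, and no biholomorphism $\Omega\to D$ extends continuously to $\overline\Omega$;
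\item $\Omega$ has an automorphism which does not extend continuously to $\overline\Omega$.
\end{enumerate}
\end{theorem}

In particular, in Theorem~\ref{thm:main} it is not enough that one of the two domains has minimal growth. Moreover, for $d\geq3$ no biholomorphically invariant compactification can agree with the Euclidean closure on all bounded convex domains (compare \cite{BG2}). Without the requirement of convexity, a pair of piecewise smooth domains with property (2) was found by Fridman \cite{Fri}.

We do not settle Question~\ref{q:main} for arbitrary convex domains in $\C^2$, for boundaries that are only $C^1$, or for arbitrary convex domains with no analytic discs in the boundary.

\subsection{A second order criterion}
The proof of Theorem~\ref{thm:main} rests on the following result, in which the target need not be convex and no growth condition is assumed. We write $k_\Omega$ for the infinitesimal Kobayashi metric. For a biholomorphism $F:D\to\Omega$ we set
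\[
\eta_F(z)=\delta_D(z)^2\sup_{\norm v=1}k_\Omega\big(F(z);F''(z)(v,v)\big).
\]

\begin{theorem}\label{thm:criterion}
Let $F$ be a biholomorphism from a bounded convex domain $D\subset\C^d$ onto a bounded domain $\Omega$. If $\eta_F(z)\to0$ as $z\to\partial D$, then $F$ extends continuously to $\overline D$.
\end{theorem}

In the unit disc the hypothesis reads $(1-|z|)|F''(z)/F'(z)|\to0$. This classical condition (see \cite[Chapter 11]{Po}) integrates at once to H\"older continuity. In higher dimension the hypothesis directly gives $\norm{F'}=o(1/\delta_D)$, which is not an integrable bound. We use instead a maximum principle over a family of holomorphic perturbations of a radius.

To verify the hypothesis under minimal growth, we rescale both domains by Frankel's method \cite{Fr} and prove that the limit map is affine along suitable directions. This rigidity is in the spirit of Suffridge's theorem on convex maps of the polydisc \cite{Su}.

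\subsection{Iterating holomorphic maps}
A bounded convex domain has the \emph{Denjoy--Wolff property} if the iterates of each holomorphic self-map without fixed points converge to a single boundary point. Gromov hyperbolic convex domains have this property \cite{BGZ}, while some smooth convex domains with no analytic discs in the boundary do not (see \cite{BO}). Its definition refers to the Euclidean boundary, but it turns out to be intrinsic in our class.

\begin{corollary}\label{cor:DW}
Among bounded convex domains with minimal growth, the Denjoy--Wolff property is invariant under biholomorphisms.
\end{corollary}

\subsection{Outline of the paper}
Section~\ref{sec:kob} collects what we need about the Kobayashi metric. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. Section~\ref{sec:rigid} contains the rigidity result, and Section~\ref{sec:scale} shows that it applies to rescaling limits. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:counter} in Section~\ref{sec:example}.

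\section{The Kobayashi metric of convex domains}\label{sec:kob}

We refer to \cite{JP} for background. Let $\D$ be the unit disc and $\Hp=\{\zeta\in\C:\Re\zeta>0\}$. Our normalization is $k_\D(0;1)=1$, so that $k_\Hp(\zeta;1)=1/(2\Re\zeta)$ and $K_\Hp(1,t)=\frac12|\log t|$ for $t>0$. The Julia--Wolff--Carath\'eodory theorem says that every holomorphic $h:\Hp\to\Hp$ satisfies
\begin{equation}\label{eq:julia}
\lim_{t\to+\infty}\frac{h(t)}t=\inf_{\zeta\in\Hp}\frac{\Re h(\zeta)}{\Re\zeta}\in[0,\infty).
\end{equation}

\subsection{Affine functions}
A convex domain $D\subset\C^d$ is \emph{$\C$-proper} if it contains no complex affine line. Then $(D,K_D)$ is a proper length space \cite{Ba}. If $D$ is bounded, Lempert's theorem \cite{Le,JP} gives, for all $z,w\in D$, a holomorphic map $\varphi:\Hp\to D$ with $\varphi(1)=z$ and $\varphi(\exp(-2K_D(z,w)))=w$.

Let $D$ be $\C$-proper and convex. We denote by $\Lc(D)$ the set of complex affine functions $\ell$ with $\Re\ell>0$ on $D$, and by $\ell^0$ the linear part of $\ell$. A point $z$ lies in $D$ (resp.\ in $\overline D$) if and only if $\Re\ell(z)>0$ (resp.\ $\geq0$) for all $\ell\in\Lc(D)$. The forms $\ell^0$ span the dual of $\C^d$. In particular $D$ embeds in $\Hp^d$, and so it is biholomorphic to a bounded domain.

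Since $\ell\in\Lc(D)$ maps $D$ into $\Hp$,
\begin{equation}\label{eq:ell}
|\ell^0(v)|\leq2\,\Re\ell(z)\,k_D(z;v),\qquad z\in D,\ v\in\C^d.
\end{equation}
Consequently,
\begin{equation}\label{eq:inside}
z+v\in D\quad\text{whenever }k_D(z;v)<1/2.
\end{equation}
Also $k_D(z;v)\leq\norm v/\delta_D(z)$, and
\begin{equation}\label{eq:delta}
\delta_D(z)=\min\{\Re\ell(z):\ \ell\in\Lc(D),\ \|\ell^0\|=1\},\qquad z\in D.
\end{equation}
It follows that $\delta_D$ is concave and that
\begin{equation}\label{eq:lower}
K_D(z,w)\geq\frac12\left|\log\frac{\delta_D(z)}{\delta_D(w)}\right|.
\end{equation}

The next lemma is a well known consequence of Cartan's uniqueness theorem.

\begin{lemma}\label{lem:cartan}
Let $D$ be a $\C$-proper convex domain, and let $(\zeta,z)\mapsto T_\zeta(z)$ be a holomorphic map $\Hp\times D\to D$. If $T_1$ is an automorphism, then $T_\zeta=T_1$ for all $\zeta$.
\end{lemma}

\begin{proof}
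We may assume $T_1=\id$. Take a nonconstant holomorphic $g:D\to\D$ with a zero $z_0$. For $\lambda\in\D$, the self-map $z\mapsto T_{1+\lambda g(z)^2}(z)$ fixes $z_0$ with differential the identity, so it is the identity. Thus, if $g(z)\neq0$, we have $T_\zeta(z)=z$ for $\zeta$ near $1$. The identity principle concludes the proof.
\end{proof}

\subsection{Limits of convex domains}
We write $D_n\to D_\infty$ for convergence of convex domains in the local Hausdorff topology. In that case every compact subset of $D_\infty$ is eventually contained in $D_n$, and limits of points of $D_n$ belong to $\overline{D_\infty}$.

\begin{theorem}[Frankel \cite{Fr}; see also {\cite[Section 4]{Z1}}]\label{thm:frankel}
Let $D$ be a $\C$-proper convex domain and let $z_n\in D$. After passing to a subsequence, there are complex affine automorphisms $A_n$ of $\C^d$ with $A_n(z_n)=0$ such that $D_n=A_n(D)$ converges to a $\C$-proper convex domain $D_\infty$ containing $0$. Moreover $K_{D_n}\to K_{D_\infty}$ locally uniformly on $D_\infty\times D_\infty$.
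\end{theorem}

\begin{remark}\label{rem:balls}
For every $R>0$ and all large $n$, the ball $\{K_{D_n}(0,\cdot)<R\}$ lies in the compact set $\{K_{D_\infty}(0,\cdot)\leq R+1\}$. Indeed, it is connected, contains $0$, and eventually misses the compact sphere $\{K_{D_\infty}(0,\cdot)=R+1\}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:criterion}}\label{sec:criterion}

We assume $0\in D$ and let $\Delta$ be the Euclidean diameter of $\Omega$. We will show that $F((1-t)z)\to F(z)$ uniformly on $D$ as $t\to0^+$. This suffices, since each map $z\mapsto F((1-t)z)$ is continuous on $\overline D$.

\subsection{Perturbed homotheties}
For $0<a\leq1/2$, $\zeta\in\C$ and $x\in D$, define
\begin{align*}
U_a(x)&=F'((1-a)x)^{-1}F''((1-a)x)(x,x),\\
P_{a,\zeta}(x)&=(1-a)x+\zeta a^2U_a(x).
\end{align*}
The map $P_{a,\zeta}(x)$ is holomorphic in $(\zeta,x)$. It is chosen so that
\begin{equation}\label{eq:key}
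\frac{\partial}{\partial\zeta}\Big|_{\zeta=0}F(P_{a,\zeta}(x))=a^2\frac{d^2}{da^2}F((1-a)x).
\end{equation}
For $0<t\leq1/2$ set
\begin{align*}
\varepsilon(t)&=t+\sup\{a^2k_D((1-a)x;U_a(x)):\ x\in D,\ 0<a\leq t\},\\
\theta(t)&=\sup\{t\norm{F'((1-a)x)x}:\ x\in D,\ t/2\leq a\leq t\}.
\end{align*}

\begin{lemma}\label{lem:small}
The function $\varepsilon$ is bounded, and $\varepsilon(t)\to0$ and $\theta(t)\to0$ as $t\to0$. If $a\leq t$ and $|\zeta|<1/(2\varepsilon(t))$, then $P_{a,\zeta}(D)\subset D$.
\end{lemma}

\begin{proof}
Put $y=(1-a)x$. Since $F$ preserves the Kobayashi metric,
\[
a^2k_D(y;U_a(x))\leq\norm x^2\big(a/\delta_D(y)\big)^2\eta_F(y).
\]
By concavity, $a/\delta_D(y)\leq1/\delta_D(0)$. The function $\eta_F$ is bounded, and it is small outside a large compact subset of $D$. On that compact set, $a/\delta_D(y)\to0$ uniformly as $a\to0$. This proves the claims about $\varepsilon$.

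The Schwarz lemma gives $\norm v\leq\Delta\,k_\Omega(w;v)$. Hence $\frac{d^2}{da^2}F((1-a)x)$ has norm at most $\Delta\varepsilon(a)/a^2$. Integrating from $a=1/2$, we get
\[
\theta(t)\leq Ct+\Delta\,t\int_{t/2}^{1/2}\frac{\varepsilon(a)}{a^2}\,da,
\]
which tends to $0$. The last assertion follows from \eqref{eq:inside}.
\end{proof}

Fix $t$ so small that $\varepsilon:=\varepsilon(t)<1/16$, and fix $z\in D$. Let $\mathcal R\subset[1-t,1]\times\overline D$ be the closure of the set of all pairs
\[
(r,x)=\Big(\prod_{j=1}^n(1-a_j),\ P_{a_n,\zeta_n}\circ\cdots\circ P_{a_1,\zeta_1}(z)\Big)
\]
with $n\geq0$, $0<a_j\leq t$, $|\zeta_j|\leq8$ and $r\geq1-t$. The case $n=0$ gives $(1,z)\in\mathcal R$. The next lemma says that the perturbations do not accumulate, however large $n$ is.

\begin{lemma}\label{lem:reach}
The set $\mathcal R$ is a compact subset of $[1-t,1]\times D$. For $(r,x)\in\mathcal R$:
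\begin{enumerate}
\item $\norm{F(x)-F(rz)}\leq16\Delta\varepsilon$;
\item if $a>0$, $(1-a)r>1-t$ and $|\zeta|\leq8$, then $((1-a)r,P_{a,\zeta}(x))\in\mathcal R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a pair $(r,x)$ given by a finite composition, consider
\[
\psi(\lambda)=P_{a_n,\lambda\zeta_n}\circ\cdots\circ P_{a_1,\lambda\zeta_1}(z),\qquad|\lambda|<\frac1{16\varepsilon}.
\]
By Lemma~\ref{lem:small}, $\psi$ is a holomorphic map into $D$, with $\psi(0)=rz$ and $\psi(1)=x$. Therefore $K_D(x,rz)\leq K_\D(0,16\varepsilon)$. As $K_D$ is proper, all these points $x$ lie in one compact subset of $D$. The Schwarz lemma for $F\circ\psi$ gives (1). Property (2) is clear for such pairs, and both properties pass to the closure.
\end{proof}

\subsection{The maximum principle}

\begin{lemma}\label{lem:ode}
Let $u$ be a real $C^2$ function on $[0,b]$ with $u(0)=0$ and $4a^2|u''(a)|\leq u(a)$ for all $a$. Then $u(b)\leq2bu'(b)$.
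\end{lemma}

\begin{proof}
The function $g(a)=a^{-1/2}\big(au'(a)-u(a)/2\big)$ tends to $0$ as $a\to0$, and $g'(a)=a^{-3/2}\big(a^2u''(a)+u(a)/4\big)\geq0$. Hence $g(b)\geq0$.
\end{proof}

Let $\xi$ be a unit vector and $f=\Re\langle F,\xi\rangle$.

\smallskip
\noindent\textbf{Claim.} There is $(r_1,x_1)\in\mathcal R$ with $r_1\leq1-t/2$ and $f(z)\leq f(x_1)+\theta(t)$.

\begin{proof}[Proof of the Claim]
Let $(r_0,x_0)$ be a maximum point of $(r,x)\mapsto f(x)$ on $\mathcal R$. Then $f(z)\leq f(x_0)$, and we are done if $r_0\leq1-t/2$.

Suppose $r_0>1-t/2$, and set
\[
u(a)=f(x_0)-f((1-a)x_0),\qquad0\leq a\leq t/2.
\]
For $0<a\leq t/2$ we have $(1-a)r_0>1-t$. By Lemma~\ref{lem:reach}(2) and maximality, the harmonic function
\[
\zeta\mapsto f(x_0)-f(P_{a,\zeta}(x_0))
\]
is nonnegative on $\{|\zeta|\leq8\}$. Its value at $0$ is $u(a)$. By \eqref{eq:key}, its derivative at $0$ along the real axis is $a^2u''(a)$. Harnack's gradient estimate gives $a^2|u''(a)|\leq\frac28u(a)$.

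Lemma~\ref{lem:ode} now yields $u(t/2)\leq t\,u'(t/2)\leq\theta(t)$. So the pair $r_1=(1-t/2)r_0$, $x_1=(1-t/2)x_0$, which belongs to $\mathcal R$, has the required properties.
\end{proof}

Since $1-t\leq r_1\leq1-t/2$, we have $\norm{F(r_1z)-F((1-t)z)}\leq\theta(t)$. Together with the Claim and Lemma~\ref{lem:reach}(1), this gives
\[
f(z)\leq f((1-t)z)+2\theta(t)+16\Delta\varepsilon(t).
\]
As $\xi$ and $z$ were arbitrary,
\[
\sup_{z\in D}\norm{F(z)-F((1-t)z)}\leq2\theta(t)+16\Delta\varepsilon(t).
\]
The right-hand side tends to $0$ by Lemma~\ref{lem:small}, and Theorem~\ref{thm:criterion} follows. \qed

\section{Convex domains containing a complex half-plane}\label{sec:rigid}

In this section we study the unbounded domains that will appear as rescaling limits. Given a domain $D$ and a function $\rho:D\to(0,\infty)$, we say that a vector $u\in\C^d$ is \emph{$\rho$-bounded} if $\sup_{z\in D}\rho(z)k_D(z;u)<\infty$.

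\begin{definition}\label{def:model}
A \emph{model} is a triple $(D,\rho,e)$, where $D\subset\C^d$ is a $\C$-proper convex domain, $\rho$ is a positive function on $D$, and $e$ is a $\rho$-bounded vector such that, for some $c>0$,
\begin{equation}\label{eq:model}
z+\zeta e\in D\quad\text{and}\quad\rho(z+\zeta e)\geq\rho(z)+c\,\Re\zeta
\end{equation}
whenever $z\in D$ and $\Re\zeta\geq0$.
\end{definition}

In a model, the translations by $i\tau e$, $\tau\in\R$, are automorphisms of $D$ which preserve $\rho$. Moreover $\ell^0(e)$ is real and nonnegative for every $\ell\in\Lc(D)$.

\begin{lemma}\label{lem:liouville}
Let $(D,\rho,e)$ be a model, and let $V:D\to\C^d$ be a bounded holomorphic map with $V(z+te)=V(z)$ for all $z\in D$ and $t\geq0$. Let $u\in\C^d$ and $C>0$ satisfy $|\ell^0(u)|\leq C\ell^0(e)$ for all $\ell\in\Lc(D)$. Then $V'(z)u=0$ for all $z\in D$.
\end{lemma}

\begin{proof}
If $C|\zeta|<t$, then $\Re\ell(z+\zeta u+te)\geq\Re\ell(z)>0$ for all $\ell\in\Lc(D)$, so $z+\zeta u+te\in D$. The value $V(z+\zeta u+te)$ does not depend on the choice of $t>C|\zeta|$. It therefore defines a bounded entire function of $\zeta$, which equals $V(z+\zeta u)$ near $0$. By Liouville's theorem it is constant.
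\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(D,\rho,e)$ and $(\Omega,\sigma,e')$ be models. Let $F:D\to\Omega$ be a biholomorphism such that $\sigma\circ F\leq C\rho$ for some $C>0$. Then $F''(z)(u,u)=0$ for every $z\in D$ and every $\rho$-bounded vector $u$.
\end{proposition}

\begin{proof}
For $w\in\Omega$ and $\tau\in\R$ set
\[
T^\tau(w)=F(F^{-1}(w)+i\tau e),\qquad E(w)=F'(F^{-1}(w))e.
\]
The maps $T^\tau$ form a group of automorphisms of $\Omega$ with generator $iE$. The vector $e$ is $\rho$-bounded and $\rho$ is invariant under translation by $i\tau e$. Hence there is $C_1>0$ with
\begin{equation}\label{eq:displacement}
k_\Omega(w;E(w))\leq\frac{C_1}{\sigma(w)},\qquad K_\Omega(w,T^\tau(w))\leq\frac{C_1|\tau|}{\sigma(w)}.
\end{equation}
We take the same constant $c$ in \eqref{eq:model} for both models.

\smallskip
\noindent\textbf{Claim 1.} $E(w+te')=E(w)$ for all $w\in\Omega$ and $t\geq0$.

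\begin{proof}[Proof of Claim 1]
For $\zeta\in\Hp$ define $T^\tau_\zeta(w)=T^\tau(w+\zeta e')-\zeta e'$. We first show that $T^\tau_\zeta(\Omega)\subset\Omega$.

Fix $w\in\Omega$ and $\ell\in\Lc(\Omega)$, and let $h(\zeta)=\ell(T^\tau(w+\zeta e'))$. This is a holomorphic self-map of $\Hp$. Since $\sigma(w+te')\geq ct$, \eqref{eq:displacement} shows that
\[
K_\Hp\big(h(t),\ \ell(w)+t\ell^0(e')\big)\to0\quad\text{as }t\to+\infty.
\]
Hence $h(t)/t\to\ell^0(e')$. By \eqref{eq:julia}, $\Re h(\zeta)\geq\ell^0(e')\Re\zeta$, that is, $\Re\ell(T^\tau_\zeta(w))\geq0$. Thus $T^\tau_\zeta(\Omega)\subset\overline\Omega$. As $T^\tau_\zeta$ is an open map and $\Omega$ is convex, $T^\tau_\zeta(\Omega)\subset\Omega$.

It follows that $T^\tau_\zeta$ is an automorphism of $\Omega$, with inverse $T^{-\tau}_\zeta$. By Lemma~\ref{lem:cartan} it does not depend on $\zeta$. Letting $\zeta\to0$, we find $T^\tau(w+te')=T^\tau(w)+te'$. Differentiation at $\tau=0$ proves the claim.
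\end{proof}

\noindent\textbf{Claim 2.} $E$ is constant.

\begin{proof}[Proof of Claim 2]
By Claim 1, \eqref{eq:ell} and \eqref{eq:displacement}, for $\ell\in\Lc(\Omega)$ and $t>0$,
\[
|\ell^0(E(w))|=|\ell^0(E(w+te'))|\leq\frac{2C_1}{ct}\,\Re\ell(w+te').
\]
Letting $t\to\infty$ gives $|\ell^0(E(w))|\leq(2C_1/c)\,\ell^0(e')$. Since the forms $\ell^0$ span the dual space, $E$ is bounded. The same inequality allows us to apply Lemma~\ref{lem:liouville} in $\Omega$ to $V=E$ and the vector $E(w)$. We obtain $E'(w)E(w)=0$ for all $w$.

As $E(F(z))=F'(z)e$, this says that $F''(z)(e,e)=0$ on $D$. Therefore
\[
F(z+i\tau e)=F(z)+i\tau E(F(z)),\qquad\tau\in\R.
\]
The function $\Re\ell$ is positive on this real line, which forces $\ell^0(E(F(z)))\in\R$. A real valued holomorphic function is constant. So $\ell^0\circ E$ is constant for every $\ell\in\Lc(\Omega)$, and $E$ is constant.
\end{proof}

By Claim 2, $F(z+te)=F(z)+tE$, and so $F'(z+te)=F'(z)$ for $t\geq0$. Now let $u$ satisfy $k_D(z;u)\leq C_2/\rho(z)$ on $D$, and put $V(z)=F'(z)u$. Then $V(z+te)=V(z)$, and
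\[
k_\Omega(F(z)+tE;V(z))=k_D(z+te;u)\leq\frac{C_2}{ct}.
\]
We apply \eqref{eq:ell} in both domains and let $t\to\infty$. This gives
\begin{align*}
|\ell^0(V(z))|&\leq(2C_2/c)\,\ell^0(E)&&\text{for }\ell\in\Lc(\Omega),\\
|\ell^0(u)|&\leq(2C_2/c)\,\ell^0(e)&&\text{for }\ell\in\Lc(D).
\end{align*}
The first inequality shows that $V$ is bounded. By the second, Lemma~\ref{lem:liouville} applies, and $F''(z)(u,u)=V'(z)u=0$.
\end{proof}

\section{Rescaling domains with minimal growth}\label{sec:scale}

Throughout this section $D$ is a bounded convex domain with minimal growth. We first show that every tangent cone of $D$ contains a complex half-plane.

\begin{lemma}\label{lem:halfplane}
For every $p\in\partial D$ there is a unit vector $v_p$ such that $\ell^0(v_p)$ is real and positive for all $\ell\in\Lc(D)$ with $\ell(p)=0$.
\end{lemma}

\begin{proof}
Assume $0\in D$. For $0<s<1$ let $p_s=(1-s)p$ and $t_s=\exp(-2K_D(0,p_s))$. Then $t_s\to0$ as $s\to0$. Since $\delta_D(p_s)\geq s\delta_D(0)$, minimal growth gives $s\leq Ct_s$.

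Choose holomorphic maps $\varphi_s:\Hp\to D$ with $\varphi_s(1)=0$ and $\varphi_s(t_s)=p_s$. Along a sequence $s\to0$ they converge locally uniformly to a holomorphic map $\varphi:\Hp\to D$.

Let $\ell\in\Lc(D)$ vanish at $p$, and put $h_s=\ell\circ\varphi_s$ and $h=\ell\circ\varphi$. Then $h_s(t_s)=s\ell(0)$, and the Schwarz--Pick lemma gives
\[
\frac{|h_s(\zeta)-s\ell(0)|^2}{\Re h_s(\zeta)}\leq\frac{s\,\Re\ell(0)}{t_s}\,\frac{|\zeta-t_s|^2}{\Re\zeta},\qquad\zeta\in\Hp.
\]
In the limit, $\Re(1/h(\zeta))\geq c_\ell\,\Re(1/\zeta)$ for some $c_\ell>0$. We apply \eqref{eq:julia} to $\zeta\mapsto1/h(1/\zeta)$ and conclude that
\[
\lim_{t\to0^+}\ell^0\Big(\frac{\varphi(t)-p}t\Big)=\lim_{t\to0^+}\frac{h(t)}t
\]
exists and belongs to $(0,\infty)$.

The limit on the left then defines a linear functional on the complex span of these forms $\ell^0$. It is given by evaluation at some vector $v\neq0$, and we take $v_p=v/\norm v$.
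\end{proof}

Now let $z_n\in D$ converge to $p\in\partial D$, and write $\delta_n=\delta_D(z_n)$. Let $A_n$, $D_n$ and $D_\infty$ be given by Theorem~\ref{thm:frankel}, and let $A_n^0$ be the linear part of $A_n$. Define
\[
\rho_n=\delta_n^{-1}\,\delta_D\circ A_n^{-1}:D_n\to(0,\infty).
\]

\begin{proposition}\label{prop:limit}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item The functions $\rho_n$ converge locally uniformly on $D_\infty$ to a positive concave function $\rho$.
\item For any unit vectors $v_n$, the sequence $u_n=\delta_nA_n^0v_n$ is bounded, and each of its limit points is $\rho$-bounded.
\item There is a vector $e$ such that $(D_\infty,\rho,e)$ is a model.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functions $\rho_n$ are concave, and $|\log\rho_n|\leq2K_{D_n}(0,\cdot)$ by \eqref{eq:lower}. So on compact subsets of $D_\infty$ they are eventually bounded above and away from $0$, and a subsequence converges locally uniformly.

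(2) If $z\in D_n$ and $|\zeta|<\rho_n(z)$, then $z+\zeta u_n\in D_n$. In particular $K_{D_n}(0,u_n/2)\leq K_\D(0,1/2)$, so $(u_n)$ is bounded by Remark~\ref{rem:balls}. Let $u$ be a limit point and $z\in D_\infty$. The open disc $\{z+\zeta u:|\zeta|<\rho(z)\}$ lies in $\overline{D_\infty}$ and has its center in $D_\infty$, so it lies in $D_\infty$. Hence $k_{D_\infty}(z;u)\leq1/\rho(z)$.

(3) By (2) we may assume that $e_n=\delta_nA_n^0v_p$ converges to a $\rho$-bounded vector $e$. The set
\[
\mathcal N=\{\ell\in\Lc(D):\ \ell(p)=0,\ \|\ell^0\|=1\}
\]
is compact. By Lemma~\ref{lem:halfplane} there is $c>0$ such that $\ell^0(v_p)\in[c,1]$ for all $\ell\in\mathcal N$.

Let $\tilde\delta$ be the right-hand side of \eqref{eq:delta}, regarded as a function on $\C^d$. It is $1$-Lipschitz, and it is positive exactly on $D$. Fix $\zeta$ with $\Re\zeta\geq0$. Let $\ell_n$ attain the minimum which defines $\tilde\delta(z_n+\zeta\delta_nv_p)$, normalized by $\Im\ell_n(z_n)=0$. Then
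\[
\delta_n\leq\ell_n(z_n)\leq(1+2|\zeta|)\delta_n,
\]
so $(\ell_n)$ is bounded and all its limit points belong to $\mathcal N$. Therefore
\[
\delta_n^{-1}\,\tilde\delta(z_n+\zeta\delta_nv_p)\geq1+\Re\big(\zeta\ell_n^0(v_p)\big)\geq1+c\,\Re\zeta-o(1).
\]
Thus $\zeta e_n\in D_n$ for large $n$, and $\zeta e\in\overline{D_\infty}$. This holds for all $\zeta\in\overline\Hp$, and $0\in D_\infty$. By convexity, $D_\infty+\zeta e\subset D_\infty$ for all such $\zeta$. The last inequality and (1) then give $\rho(\zeta e)\geq1+c\,\Re\zeta$. Finally, by concavity, for $z\in D_\infty$,
\[
\rho(z+\zeta e)=\lim_{s\to+\infty}\rho\Big(\big(1-\tfrac1s\big)z+\tfrac1s(s\zeta e)\Big)\geq\rho(z)+c\,\Re\zeta.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}, Corollary~\ref{cor:classes} and Corollary~\ref{cor:DW}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The map $F$ is an isometry for the Kobayashi distances. Hence minimal growth and \eqref{eq:lower} give a constant $C$ with
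\begin{equation}\label{eq:compare}
C^{-1}\delta_D(z)\leq\delta_\Omega(F(z))\leq C\delta_D(z),\qquad z\in D.
\end{equation}

We claim that $\eta_F(z)\to0$ as $z\to\partial D$. Otherwise there are points $z_n\to p\in\partial D$, unit vectors $v_n$ and $\varepsilon_0>0$ such that
\begin{equation}\label{eq:contra}
\delta_D(z_n)^2\,k_\Omega\big(F(z_n);F''(z_n)(v_n,v_n)\big)\geq\varepsilon_0.
\end{equation}
We may assume that $F(z_n)$ converges to a point of $\partial\Omega$.

Apply Proposition~\ref{prop:limit} to $(D,z_n)$ and to $(\Omega,F(z_n))$. Along a subsequence we obtain affine maps $A_n$ and $B_n$, and models $(D_\infty,\rho,e)$ and $(\Omega_\infty,\sigma,e')$. We may also assume that $u_n=\delta_D(z_n)A_n^0v_n$ converges to a $\rho$-bounded vector $u$.

The biholomorphisms
\[
F_n=B_n\circ F\circ A_n^{-1}:A_n(D)\to B_n(\Omega)
\]
fix $0$. By Remark~\ref{rem:balls} and Montel's theorem, a further subsequence of $F_n$ and of $F_n^{-1}$ converges locally uniformly, to maps $D_\infty\to\Omega_\infty$ and $\Omega_\infty\to D_\infty$ respectively. These limits are inverse to each other, so $F_\infty=\lim F_n$ is a biholomorphism. By \eqref{eq:compare}, $\sigma\circ F_\infty\leq C^2\rho$. Proposition~\ref{prop:rigid} now gives
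\[
F_n''(0)(u_n,u_n)\longrightarrow F_\infty''(0)(u,u)=0.
\]
The left-hand side of \eqref{eq:contra} equals $k_{B_n(\Omega)}\big(0;F_n''(0)(u_n,u_n)\big)$. It tends to $0$, because the domains $B_n(\Omega)$ eventually contain a fixed ball about $0$. This contradiction proves the claim.

By Theorem~\ref{thm:criterion}, $F$ extends continuously to $\overline D$. By symmetry, $F^{-1}$ extends continuously to $\overline\Omega$. By density the two extensions are inverse to each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
We check that the domains have minimal growth. For Dini-smooth domains this is the upper estimate of Nikolov and Andreev \cite{NA}. The property passes to products, since $K_{D_1\times D_2}$ is the maximum of $K_{D_1}$ and $K_{D_2}$, while $\delta_{D_1\times D_2}$ is the minimum of $\delta_{D_1}$ and $\delta_{D_2}$.

Let $D=E+B$ be as in (2), and let $z\in D$ with $\delta:=\delta_D(z)<1$. Write a nearest boundary point as $p=a+b$, with $a\in E$ and $b\in\overline B$. Put $y=a+(1-\delta)b$. The disc $\zeta\mapsto a+\zeta b$ shows that $K_D(a,y)\leq\frac12\log(2/\delta)$. Since $E$ is a compact subset of $D$, \eqref{eq:lower} gives $\delta_D(y)\geq c\delta$, with $c\in(0,1)$ independent of $z$. The segment $[y,z]$ has Euclidean length at most $C\delta$, and $\delta_D\geq c\delta$ on it by concavity. So $K_D(y,z)\leq C/c$, and the triangle inequality concludes the proof.
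\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DW}]
Let $F:D\to\Omega$ be a biholomorphism, where $D$ has the Denjoy--Wolff property. If $g:\Omega\to\Omega$ is holomorphic without fixed points, then the iterates of $F^{-1}\circ g\circ F$ converge to some $p\in\partial D$. By Theorem~\ref{thm:main}, those of $g$ converge to $\overline F(p)\in\partial\Omega$.
\end{proof}

\section{The counterexample}\label{sec:example}

In this section we prove Theorem~\ref{thm:counter}. Write $z=(z_1,z_2,z_3,z')$ with $z'\in\C^{d-3}$. Fix
\[
r=\exp(-16),\qquad A=4/r^2,\qquad\kappa=1/50.
\]
On the half-disc $\{\Re z_1>0,\ |z_1|<r\}$ let $L=-\log\Re z_1$, so that $L>16$. Let $D$ be the set of points $z$ with $z_1$ in this half-disc and
\begin{equation}\label{eq:D}
A|z_1|^2+L|z_2|^2+|z_3|^2+\norm{z'}^2<1+\frac1L.
\end{equation}
Using principal branches, define
\[
F(z)=\big(\sqrt{z_1},\ z_2,\ z_3+\kappa z_2^2\log z_1,\ z'\big),\qquad\Omega=F(D).
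\]
The map $F$ is holomorphic and injective. The set $D$ is bounded, and $|z_1|\leq r/\sqrt2$ on $\overline D$. On the half-disc we have
\begin{equation}\label{eq:log}
|\log z_1|\leq L+2.
\end{equation}
Since $L|z_2|^2<2$ on $D$, it follows that $\Omega$ is bounded as well.

The function $z_2^2\log z_1$ is responsible for the discontinuity. The square root creates a corner, and the convexity gained at this corner absorbs the Hessian of that function.

\begin{lemma}\label{lem:Dsmooth}
The domain $D$ is convex and has $C^\infty$ boundary.
\end{lemma}

\begin{proof}
Set
\[
m=A|z_1|^2+|z_3|^2+\norm{z'}^2-1,\qquad\nu=\tfrac12\Big(m+\sqrt{m^2+4|z_2|^2}\Big)\geq0.
\]
With $s=1/L>0$, inequality \eqref{eq:D} reads $s^2-ms-|z_2|^2>0$, that is, $s>\nu$. Let $\Theta(s)=\exp(-1/s)$ for $s>0$ and $\Theta(s)=0$ for $s\leq0$. Then
\[
D=\{z\in W:\ \Theta(\nu)-\Re z_1<0\},\qquad W=\{|z_1|<r,\ \nu<1/2\},
\]
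and $\overline D\subset W$.

As a function of $(m,z_2)\in\R\times\C$, $\nu$ is convex and nondecreasing in $m$. Hence $\nu$ is a convex function of $z$. Since $\Theta$ is convex and nondecreasing on $(-\infty,1/2]$, the function $\Theta(\nu)-\Re z_1$ is convex on the convex open set $W$. So $D$ is convex.

As a function of $(m,z_2)$, $\nu$ is also positively homogeneous of degree one and smooth off the origin. Its derivatives therefore grow at most like negative powers of $\norm{(m,z_2)}$. All derivatives of $\Theta$ vanish to infinite order at $0$, so $\Theta(\nu)$ is $C^\infty$. Finally, a convex function which takes negative values has no critical point on its zero set. Thus $\partial D$ is smooth.
\end{proof}

In the coordinates $w=F(z)$, the variable $w_1=x+iy$ ranges over the convex sector $S=\{|y|<x,\ |w_1|<\sqrt r\}$, and
\[
L=-\log(x+y)-\log(x-y).
\]

\begin{lemma}\label{lem:hessian}
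The function $-1/L$ is convex on $S$. For every $b\in\C$ with $|b|\leq1/6$, the function
\[
\phi_b(w_1,w_2)=L|w_2|^2+\Re\big(b\,w_2^2\log w_1\big)
\]
is convex on $S\times\C$.
\end{lemma}

\begin{proof}
Primes will denote derivatives along a real line with direction $(v_1,v_2)$. Put
\[
P=\frac{\Re v_1+\Im v_1}{x+y},\qquad Q=\frac{\Re v_1-\Im v_1}{x-y},\qquad N=\sqrt{P^2+Q^2}.
\]
Then $L'=-(P+Q)$ and $L''=N^2$, so $|L'|\leq\sqrt2N$. Hence
\[
(-1/L)''=L''/L^2-2(L')^2/L^3\geq(L-4)N^2/L^3\geq0.
\]
Next, since $L>16$,
\begin{align*}
\big(L|w_2|^2\big)''&\geq2L|v_2|^2-4\sqrt2\,N|w_2||v_2|+N^2|w_2|^2\\
&\geq(2L-16)|v_2|^2+\tfrac12N^2|w_2|^2\ \geq\ L|v_2|^2+\tfrac12N^2|w_2|^2.
\end{align*}
From $(x\pm y)^2\leq2|w_1|^2$ we get $|v_1/w_1|\leq N$. By \eqref{eq:log}, $2|\log w_1|\leq L+2$. Therefore
\begin{align*}
\big|\big(w_2^2\log w_1\big)''\big|&\leq(L+2)|v_2|^2+4N|w_2||v_2|+N^2|w_2|^2\\
&\leq(L+4)|v_2|^2+3N^2|w_2|^2\ \leq\ 6\big(L|w_2|^2\big)''.
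\end{align*}
Thus $\phi_b''\geq0$ when $|b|\leq1/6$.
\end{proof}

\begin{lemma}\label{lem:Oconvex}
The domain $\Omega$ is convex.
\end{lemma}

\begin{proof}
By \eqref{eq:D}, $\Omega$ is the set of points $w\in S\times\C^{d-1}$ with
\[
A|w_1|^4+L|w_2|^2+\big|w_3-2\kappa w_2^2\log w_1\big|^2+\norm{w'}^2<1+\frac1L.
\]
The function $q(\zeta)=\max_{|a|\leq2}\big(2\Re(a\zeta)-|a|^2\big)$ equals $|\zeta|^2$ for $|\zeta|\leq2$, and it is at least $4$ otherwise. As $1+1/L<2$, we may replace the third term by $q(w_3-2\kappa w_2^2\log w_1)$ without changing the set. So $\Omega$ is defined in $S\times\C^{d-1}$ by
\[
A|w_1|^4+\norm{w'}^2-\frac1L+\max_{|a|\leq2}\Big(2\Re(aw_3)-|a|^2+\phi_{-4\kappa a}(w_1,w_2)\Big)<1.
\]
Since $8\kappa<1/6$, the left-hand side is convex by Lemma~\ref{lem:hessian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemmas~\ref{lem:Dsmooth} and~\ref{lem:Oconvex}, $D$ and $\Omega$ are biholomorphic bounded convex domains, and (1) holds.

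Let $\tau\in[0,1/2]$. For small $s>0$ put $\beta=\sqrt{\tau/\log(1/s)}$, so that $\beta^2\log s=-\tau$ and $\beta\to0$ as $s\to0$. By \eqref{eq:D}, the points $(s,\beta,\gamma,0)$ with $|\gamma|\leq\kappa$ belong to $D$ when $s$ is small, and
\[
F(s,\beta,\gamma,0)=(\sqrt s,\ \beta,\ \gamma-\kappa\tau,\ 0).
\]
For $\gamma=0$ these points tend to the origin, while their images tend to $(0,0,-\kappa\tau,0)$. For $\gamma=\kappa\tau$ the images tend to the origin, while the points tend to $(0,0,\kappa\tau,0)$. These limits depend on $\tau$. So neither $F$ nor $F^{-1}$ has a limit at the origin.

Every biholomorphism $D\to\Omega$ has the form $F\circ\Phi$, with $\Phi$ an automorphism of $D$. By Corollary~\ref{cor:classes}, $\Phi$ extends to a homeomorphism of $\overline D$. Hence neither $F\circ\Phi$ nor its inverse extends continuously, which proves (2).

Finally, $J(z)=(z_1,z_2,-z_3,z')$ is an automorphism of $D$. The automorphism $F\circ J\circ F^{-1}$ of $\Omega$ sends $(\sqrt s,\beta,0,0)$ to $(\sqrt s,\beta,-2\kappa\tau,0)$. So it has no limit at the origin, and (3) follows.
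\end{proof}

\end{document}
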